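\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\one}{\mathbf{1}}
\let\ov=\overline

\title{\bf A short proof of the criterion of antisymmetry\\
for compact commutative homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an invariant function algebra on a commutative
homogeneous space $M$ of a compact group $G$. Gichev proved, for Lie
groups, that three properties are equivalent: all real functions in
$A$ are constant; the invariant probability measure is
multiplicative on $A$; the maximal ideal space of $A$ has a
$G$-fixed point. We deduce this in a few lines from the Peter--Weyl
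theorem and Schur's lemma, for every compact group. The same
argument gives a direct proof of his theorem that commutative
$G$-orbits in Stein homogeneous spaces of $G^\bbC$ are real forms.
\end{abstract}

\section{Introduction}

Let $G$ be a compact group, $H$ a closed subgroup, and $M=G/H$. The
space $M$ is {\it commutative}, or {\it multiplicity free}, if no
irreducible representation of $G$ occurs in $C(M)$ more than once.
Two other descriptions of this class are well known (see
\cite{W07}):
\begin{itemize}
\item[1)] $(G,H)$ is a Gelfand pair;
\item[2)] any two bounded $G$-equivariant operators in $L^2(M)$
commute.
\end{itemize}
Compact symmetric spaces belong to it, and so does every compact
group, regarded as a homogeneous space of its square.

An {\it invariant function algebra} on $M$ is a uniformly closed
subalgebra $A\subseteq C(M)$ which contains the constants and is
stable under $G$. It is {\it antisymmetric} if every real function
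in it is constant. The early work dealt largely with bi-invariant
algebras on groups. Gangolli (\cite{Ga}) and Wolf (\cite{Wo}) showed
that on a compact connected semisimple Lie group these are all
stable under complex conjugation; Rider (\cite{Ri}) and Rozenberg
(\cite{Ro}) studied the antisymmetric ones. For bi-invariant
algebras, antisymmetry is equivalent to multiplicativity of the Haar
measure. The history of this fact is given in \cite{Gi06}.

Gichev extended the criterion to commutative homogeneous spaces of
compact Lie groups, first in the preprint \cite{Gi06} and then as
the main result of \cite{Gi08} (Theorem~4 there). The substantial
part is that antisymmetry implies multiplicativity. In \cite{Gi08},
the group is enlarged by the identity component of $N_G(H)/H$, and
$M$ is factored by the connected centre of the new group. A theorem
of Latypov (\cite{La}) on self-conjugate algebras is applied to the
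quotient. An analysis of the semigroup of central weights of $A$
then reduces the problem to the criterion for tori. We know of no
other proof in this generality.

We prove the whole theorem without any of these steps
(Theorem~\ref{main}). The reason it holds is the following. If the
product of functions from two irreducible subspaces has nonzero
integral, then these subspaces are dual $G$-modules. On a
commutative space they must therefore be complex conjugate to each
other, and an antisymmetric algebra contains no such pair apart from
the constants.

The tools are classical. On a torus, the argument is the usual
computation with characters. The study of invariant function spaces
through their irreducible summands, and of the action of conjugation
on these, is the method of Wolf (\cite{Wo64}, \cite{Wo}) and of
Nagel and Rudin (\cite{NR}); see also \cite{Ho}. Our contribution is
the observation that this alone yields the criterion.

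The same observation shortens the proof of the geometric consequence
drawn in \cite[Theorem~1]{Gi08}.

\begin{theorem}\label{real}
Let $X$ be a Stein manifold with a transitive holomorphic action of
the complexification $G^\bbC$ of a compact Lie group $G$. Suppose
that the orbit $M=Gx_0$ of a point $x_0\in X$ is commutative. Then
$M$ is a real form of $X$, that is, the fixed point set of an
antiholomorphic involution of $X$ commuting with $G$.
\end{theorem}

The original proof goes through the Shilov--Bishop decomposition,
the Matsushima--Onishchik theorem, and the results of \cite{GL} on
polynomially convex orbits. In Section~\ref{secreal} we construct
the involution directly.

Groups are never assumed to be connected. The Lie structure is
needed only in Theorem~\ref{real}.

\section{Auxiliary facts}

We write $dg$ for the normalized Haar measure of $G$, $\mu$ for the
invariant probability measure on $M$, and
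\[
\mu(f)=\int_M f\,d\mu,\qquad \tau_gf(x)=f(g^{-1}x).
\]
The support of $\mu$ is $M$, and
\begin{equation}\label{average}
\int_G\tau_gf\,dg=\mu(f)\one,\qquad f\in C(M).
\end{equation}
The space of constants is denoted by $\bbC$. A bar always means
complex conjugation. The {\it maximal ideal space} $\cM_A$ consists
of the nonzero multiplicative linear functionals on $A$. They are
continuous and take the value $1$ at $\one$, and $G$ acts on them by
$\varphi\mapsto\varphi\circ\tau_g^{-1}$.

An {\it irreducible subspace} is a finite dimensional invariant
subspace on which $G$ acts irreducibly. Thus $M$ is commutative
exactly when isomorphic irreducible subspaces of $C(M)$ coincide. We
use the Peter--Weyl theorem in the following standard form (see
\cite[Ch.~3]{HM}).
\begin{itemize}
\item[(PW)] For a continuous representation of $G$ in a complex
Banach or Fr\'echet space $E$, the sum $E_\fin$ of all irreducible
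subspaces is dense in $E$.
\end{itemize}

\begin{lemma}\label{schur}
Let $M$ be commutative and $U,V\subseteq C(M)$ be irreducible
subspaces. If $V\neq\ov U$, then $\mu(uv)=0$ for all $u\in U$,
$v\in V$.
\end{lemma}
\begin{proof}
The subspace $\ov U$ is irreducible and differs from $V$, so the two
are not isomorphic. The orthogonal projection $V\to\ov U$ in
$L^2(\mu)$ commutes with $G$; by Schur's lemma, it is zero. Hence
$\mu(uv)=\langle v,\ov u\rangle=0$.
\end{proof}

\section{The criterion of antisymmetry}

\begin{theorem}\label{main}
For an invariant function algebra $A$ on a commutative homogeneous
space $M$ of a compact group $G$, these conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $A$ is antisymmetric;
\item[\rm(2)] $\mu(uv)=\mu(u)\mu(v)$ for all $u,v\in A$;
\item[\rm(3)] $G$ fixes a point of $\cM_A$.
\end{itemize}
When they hold, $\mu|_A$ is the only fixed point.
\end{theorem}

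\begin{proof}
(1)~$\Rightarrow$~(2). Both sides of the identity are bilinear and
continuous. By (PW), we may assume that $u\in U$ and $v\in V$, where
$U,V$ are irreducible subspaces of $A$. For constant $u$ there is
nothing to prove. For nonconstant $u$ we have $\ov u\notin A$, since
otherwise $\operatorname{Re}u$ and $\operatorname{Im}u$ would lie in
$A$ and be constant. So $\ov U$ is neither $V$ nor $\bbC$, and
Lemma~\ref{schur} gives $\mu(uv)=0$ and $\mu(u)=0$.

(2)~$\Rightarrow$~(1). If $f\in A$ is real, then
$\int_M(f-\mu(f))^2\,d\mu=\mu(f^2)-\mu(f)^2=0$. Hence $f$ is
constant.

(2)~$\Rightarrow$~(3). The functional $\mu|_A$ is multiplicative and
invariant.

(3)~$\Rightarrow$~(2) and uniqueness. Let $\varphi\in\cM_A$ be fixed
and $f\in A$. The integral in (\ref{average}) converges in $A$.
Applying $\varphi$ to it, we get $\varphi(f)=\mu(f)$.
\end{proof}

The step (2)~$\Rightarrow$~(1) is the standard one, as in
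\cite[Lemma~1]{Gi08}. Note that the proof of
(1)~$\Leftrightarrow$~(2) does not use the fact that $A$ is closed
under multiplication. This equivalence therefore holds for every
closed invariant {\it subspace} of $C(M)$ containing the constants.
Commutativity enters only in (1)~$\Rightarrow$~(2), where it cannot
be omitted: see the example of $\mathrm{SU}(2)$-orbits at the end of
\cite[Section~3]{Gi08}.

\section{Real forms of homogeneous Stein manifolds}\label{secreal}

In this section, $G$, $X$, and $M=Gx_0$ are as in
Theorem~\ref{real}, $\frg$ is the Lie algebra of $G$, and $\cO(X)$
is the Fr\'echet space of holomorphic functions on $X$. We need two
more standard facts (see \cite[Ch.~III]{BD} and
\cite[Ch.~VII]{Hor}).
\begin{itemize}
\item[(a)] $G^\bbC=G\exp(i\frg)$, and
$\theta(k\exp i\xi)=k\exp(-i\xi)$, where $k\in G$ and $\xi\in\frg$,
defines an antiholomorphic involutive automorphism of $G^\bbC$. A
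holomorphic function on $G^\bbC$ is determined by its values on $G$.
\item[(b)] If $u_1,\dots,u_n\in\cO(X)$ have no common zero, then
$\sum u_jh_j=\one$ for some $h_1,\dots,h_n\in\cO(X)$. This is a
consequence of Cartan's Theorem~B.
\end{itemize}
By (a) and transitivity, a function in $\cO(X)$ which vanishes on
one $G$-orbit vanishes on $X$. The use of (b) below to produce a
dual module is familiar from the theory of observable subgroups
(\cite{Gr}).

\begin{lemma}\label{conj}
For each $f\in\cO(X)_\fin$ there is $f^*\in\cO(X)$ such that
$f^*=\ov f$ on $M$.
\end{lemma}
\begin{proof}
We may assume that $f$ lies in an irreducible subspace $U$, with a
basis $u_1,\dots,u_n$. A common zero of the $u_j$ would give a
$G$-orbit on which $U$ vanishes, so there is none. Choose $h_j$ by
(b). Then $\sum\mu(u_jh_j)=1$, so $\mu(u_jh_j)\neq0$ for some $j$.
By (PW), $\mu(u_jv)\neq0$ for some $v$ in an irreducible subspace
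$V\subseteq\cO(X)$. Restriction to $M$ is injective and equivariant;
hence $U|_M$ and $V|_M$ are irreducible. By Lemma~\ref{schur},
$V|_M=\ov{U|_M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
For $f\in\cO(X)_\fin$ and $g\in G^\bbC$ we have
\begin{equation}\label{reflect}
f^*(gx_0)=\ov{f(\theta(g)x_0)},
\end{equation}
because both sides are holomorphic in $g$ and agree on $G$. Since
$X$ is Stein, $\cO(X)$ separates its points, and by (PW) so does
$\cO(X)_\fin$. Thus (\ref{reflect}) shows that $\theta(g)x_0$
depends only on $gx_0$, and we may define
\[
\sigma(gx_0)=\theta(g)x_0,\qquad g\in G^\bbC.
\]
This involution commutes with $G$ and fixes $M$ pointwise. It is
antiholomorphic, as the orbit map $G^\bbC\to X$ has local
holomorphic sections.

Suppose that $\sigma$ fixes $x=k\exp(i\xi)x_0$, where $k\in G$ and
$\xi\in\frg$. Then $\exp(2i\xi)x_0=x_0$, so the holomorphic curve
$\gamma(z)=\exp(z\xi)x_0$, $z\in\bbC$, has period $2i$. (Analytic
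strips and annuli in complex orbits are also used in \cite{GL}.) The
image of $\gamma$ lies in the compact set
$G\cdot\{\gamma(it):0\leq t\leq2\}$. By Liouville's theorem, every
function in $\cO(X)$ is constant along $\gamma$. Hence $\gamma$ is
constant, and $x=k\gamma(i)=kx_0\in M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} T.~Br\"ocker, T.~tom Dieck, {\it Representations of
Compact Lie Groups}, Springer, 1985.

\bibitem{Ga} R.~Gangolli, Invariant function algebras on compact
semisimple Lie groups, {\it Bull. Amer. Math. Soc.} {\bf 71} (1965),
634--637.

\bibitem{Gi06} V.\,M.~Gichev, Maximal ideal spaces of invariant
function algebras on compact groups, arXiv:math/0603449.

\bibitem{Gi08} V.\,M.~Gichev, Invariant function algebras on compact
commutative homogeneous spaces, {\it Mosc. Math. J.} {\bf 8} (2008),
697--709. Statements are numbered as in arXiv:0907.2744.

\bibitem{GL} V.\,M.~Gichev, I.\,A.~Latypov, Polynomially convex
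orbits of compact Lie groups, {\it Transform. Groups} {\bf 6}
(2001), 321--331.

\bibitem{Gr} F.\,D.~Grosshans, {\it Algebraic Homogeneous Spaces and
Invariant Theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{HM} K.\,H.~Hofmann, S.\,A.~Morris, {\it The Structure of
Compact Groups}, de Gruyter, 1998.

\bibitem{Ho} S.\,A.~Hokamp, Spaces of continuous and measurable
functions invariant under a group action, arXiv:2110.12060.

\bibitem{Hor} L.~H\"ormander, {\it An Introduction to Complex
Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{La} I.\,A.~Latypov, Homogeneous spaces of compact connected
Lie groups which admit nontrivial invariant algebras, {\it J. Lie
Theory} {\bf 9} (1999), 355--360.

\bibitem{NR} A.~Nagel, W.~Rudin, Moebius-invariant function spaces
on balls and spheres, {\it Duke Math. J.} {\bf 43} (1976), 841--865.

\bibitem{Ri} D.~Rider, Translation-invariant Dirichlet algebras on
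compact groups, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966),
977--983.

\bibitem{Ro} A.\,L.~Rozenberg, Invariant algebras on compact groups,
{\it Math. USSR-Sb.} {\bf 10} (1970), 165--172.

\bibitem{Wo64} J.\,A.~Wolf, Self adjoint function spaces on
Riemannian symmetric manifolds, {\it Trans. Amer. Math. Soc.}
{\bf 113} (1964), 299--315.

\bibitem{Wo} J.\,A.~Wolf, Translation-invariant function algebras on
compact groups, {\it Pacific J. Math.} {\bf 15} (1965), 1093--1099.

\bibitem{W07} J.\,A.~Wolf, {\it Harmonic Analysis on Commutative
Spaces}, Amer. Math. Soc., 2007.

\end{thebibliography}
\end{document}
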